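# Heavy atoms in a combined magnetic field: the ground state energy by sum rules and complex scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ivrii's asymptotics for the ground state energy of a heavy atom in an external field $B\le Z^{4/3}$ combined with a self-generated field, including the Scott, Schwinger and Dirac corrections. The proof removes the logarithms from the remainder and shows that the magnetic Scott coefficient is constant for small coupling.

## 1. Introduction

Consider $N$ electrons with the Hamiltonian
$$\mathsf H_A=\sum_j\Big(T_A^{(j)}-\frac Z{|x_j|}\Big)+\sum_{j<k}\frac1{|x_j-x_k|},\qquad T_A=\big(\sigma\cdot(D-A^0-A)\big)^2,$$
where $D=-i\nabla$ and $A^0=\frac B2(-x_2,x_1,0)$. The potential $A$ is self-generated, so the ground state energy is
$$\mathsf E^*=\inf_A\big(\inf\operatorname{Spec}\mathsf H_A+\alpha^{-1}\|b\|^2\big),\qquad b=\nabla\times A.$$
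We may assume $\operatorname{div}A=0$, so that $\|b\|=\|\nabla A\|$.

For $B=0$, $N=Z$ and fixed small $\kappa=\alpha Z$, Erdős, Fournais and Solovej [4] proved that $\mathsf E^*=\mathcal E^{\rm TF}+2S(\kappa)Z^2+o(Z^2)$. This defines the Scott coefficient $S$, with $S(0)=1/8$. Ivrii obtained sharp remainders for $B=0$ in [3] and for the combined field in [1]. We prove the following.

**Theorem 1.1.** *Let $N\asymp Z$, $B\le Z^{4/3}$ and $\alpha Z\le\kappa^*$, where $\kappa^*$ is a small constant. Then $S(\alpha Z)=1/8$, and*
$$\mathsf E^*=\mathcal E^{\rm TF}+2S(\alpha Z)Z^2+O\big(Z^{5/3}+B^{1/3}Z^{4/3}+\alpha Z^{25/9}+\alpha B^{2/9}Z^{23/9}+\alpha BZ^{5/3}\big).\tag{1.1}$$
*If $B\le Z$, then for some $\delta>0$*
$$\mathsf E^*=\mathcal E^{\rm TF}+2S(\alpha Z)Z^2+\mathsf{Schwinger}+\mathsf{Dirac}+O\big(Z^{5/3}(Z^{-\delta}+(B/Z)^\delta)+\alpha Z^{25/9}\big).\tag{1.2}$$

This contains all three parts of the main theorem of [1] for one nucleus and $B\le Z^{4/3}$. It also shows that $S$ is not strictly decreasing, contrary to a conjecture in [4].

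The proof in [1, 3], the only one we know, establishes regularity of a minimizing $A$ and then develops microlocal analysis and pointwise asymptotics for it. We instead compare an arbitrary $A$ with $A=0$. No minimizer is needed, and the estimate from above comes from $A=0$.

### Results used

Besides standard inequalities, we use the following facts about the atom *without* a self-generated field [2, Sections 2, 3 and 6]. They are also inputs to [1]. No statement of [1] or [3] is used.

Let $P_B(w)=\frac{2B}{3\pi^2}\big(\frac12w_+^{3/2}+\sum_{j\ge1}(w-2jB)_+^{3/2}\big)$. Let $\rho^{\rm TF}$ and $\nu$ be the magnetic Thomas–Fermi density and chemical potential. Put $r=|x|$, $V=Z/r-\rho^{\rm TF}*r^{-1}+\nu$ and $H_A=T_A-V$. We write $\operatorname{Tr}^-$ for the sum of the negative eigenvalues.

**(K1)** $V$ is radial and decreasing, $\Delta V=4\pi P_B'(V)$ for $r>0$, and
$$\mathcal E^{\rm TF}=-\int P_B(V)+\nu N-\frac12\iint\frac{\rho^{\rm TF}(x)\rho^{\rm TF}(y)}{|x-y|}.$$
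We have $V>0$ exactly for $r<\bar r\asymp\min(B^{-1/4},(Z-N)_+^{-1/3})$. Moreover $V\lesssim\min(Z/r,r^{-4})$, with equivalence for $r\le0.9\bar r$.

It follows that $-rV'\asymp\min(Z/r,r^{-4})$ for $r\le\bar r/2$. In the *ionic case* $B\le(Z-N)_+^{4/3}$ this holds for all $r\lesssim\bar r$.

**(K2)** Formulas (1.1) and (1.2) with $\alpha=0$ hold for $\inf\operatorname{Spec}\mathsf H_0$.

**(K3)** With the same two remainders, $\operatorname{Tr}^-H_0+\int P_B(V)$ equals $Z^2/4$ and $Z^2/4+\mathsf{Schwinger}$ respectively. For $B\le Z$, the exchange energy of $\mathbf 1(H_0<0)$ equals $\mathsf{Dirac}$ up to the second remainder.

### Plan of the paper

Section 2 reduces the problem to Lipschitz potentials $A$. Section 3 removes $A$ away from the nucleus, using trace identities of the Harrell–Stubbe type [5, 6]. Section 4 removes it near the nucleus by complex scaling [14] of the analytic coefficients only. Section 5 combines these estimates, and Section 6 proves the theorem. Pseudodifferential operators appear only in the proof of (1.2), and only to leading order.

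Molecules and the range $B>Z^{4/3}$, which are the subject of separate theorems in [1], are not considered.

## 2. Preparation

From now on lengths are measured in units of $Z^{-1}$ and energies in units of $Z^2$. The nuclear potential becomes $1/r$, the external field $\beta=B/Z^2\le Z^{-2/3}$, and the field energy $\kappa^{-1}\|b\|^2$. Put
$$\ell=(1+r^2)^{1/2},\qquad\zeta_0=\min(\ell^{-1/2},Z\ell^{-2}),\qquad g(A)=|\nabla A|+|A|/\ell.$$
Hardy's inequality gives $\|g(A)\|\lesssim\|\nabla A\|$.

### 2.1. Sum rules

Let $H$ be a Pauli or Schrödinger operator with kinetic momentum $\Pi=hD-\mathbf A$, field $\mathbf B$ and discrete spectrum $\lambda_i$. Matrix elements $X_{ik}$ refer to its eigenbasis. For a function $F$ vanishing near $+\infty$, put
$$F_i=F(\lambda_i),\qquad\Delta=\lambda_k-\lambda_i,\qquad F[i,k]=\frac{F_k-F_i}\Delta,\qquad\tau_F=\frac{F_i'+F_k'}2-F[i,k].$$
For a real function, respectively vector field, $a$ we have
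$$\sum|a_{ik}|^2\Delta\,(F_i-F_k)=2h^2\operatorname{Tr}\big(|\nabla a|^2F(H)\big),\tag{2.1}$$
$$\operatorname{Tr}\big(F'(H)\{a,\Pi\}\big)=-h^{-1}\sum\Delta\,\tau_F\operatorname{Im}(a_{ik}\cdot x_{ki}).\tag{2.2}$$
The first identity evaluates $\operatorname{Tr}F(H)[a,[H,a]]$. For the second, insert $2h\Pi=i[H,x]$ and use $\operatorname{Tr}a\cdot[x,F(H)]=0$. In (2.2), $x$ may be replaced by any function with the same gradient on $\operatorname{supp}a$.

For the rest of this section $h=1$, and $\rho$ is the density of $\mathbf 1(H<0)$. The next lemma is a local form of the bound of one Bohr magneton per electron [7].

**Lemma 2.1.** *If $a$ is $\lambda$-Lipschitz and vanishes outside a bounded open set $E$, then $|\partial_s\operatorname{Tr}^-H(\mathbf A+sa)|\lesssim\lambda\int_E\rho$ for almost every $s$.*

*Proof.* The spin term is bounded directly. For $F=\min(\cdot,0)$ we have $|\tau_F|\le1/2$, and $\tau_F=0$ unless exactly one eigenvalue is negative. Write $a=\sum a_Q$ by a Whitney partition of $E$, so that $|\nabla a_Q|\lesssim\lambda$. Apply (2.2) to $a_Q$, with $x$ replaced by a cutoff of $x-x_Q$ to the enlarged cube $Q^*$. Cauchy–Schwarz and (2.1) bound the result by $C\lambda\int_{Q^*}\rho$. ∎

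### 2.2. Densities and localization

**Lemma 2.2.** (i) *If $V_++|\mathbf B|\lesssim\zeta^2$ on $B(x,1/\zeta)$, then $\rho(x)\lesssim\zeta^3$. For $\zeta=1$ a bound in $L^2$ of this ball suffices.*

(ii) *For every $y$,*
$$|v(y)|^2\lesssim\|(\Pi^2-V)v\|\|\Pi v\|+\|\mathbf B\|_\infty\|v\|\|\Pi v\|+\|\nabla V\|_\infty\|v\|^2,\tag{2.3}$$
*where the suprema are over $\operatorname{supp}v$.*

*Proof.* The density of a projection at $x$ is at most $2\sup|v(x)|^2$ over unit vectors in its range.

(i) For such $v$, the function $U=\cos(x_4|H|^{1/2})v$ solves $(H-\partial_4^2)U=0$. Kato's inequality gives $-\Delta|U|\le(V_++|\mathbf B|)|U|$ in $\mathbb R^4$. The subsolution estimate at scale $1/\zeta$ gives $|v(x)|^2\lesssim\zeta^3$.

(ii) This is the Morawetz identity (cf. [13]). With $\phi=|x-y|$, the operator $i[\Pi^2-V,\{\nabla\phi,\Pi\}]$ equals $4\Pi(\nabla^2\phi)\Pi+8\pi\delta_y$ plus the electric and magnetic force terms. The first term is nonnegative, and $\|\{\nabla\phi,\Pi\}v\|\lesssim\|\Pi v\|$ by Hardy's inequality. ∎

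Let $e_m$ be the density of $\mathbf 1(|H|\le m)$. Suppose that $|V|+d|\nabla V|+m+d^{-2}\lesssim\zeta^2$ and $|\mathbf B|\lesssim\zeta/d$ on $B(x,d)$. Applying (2.3) after a cutoff gives
$$e_m(x)\lesssim\zeta(m+\zeta/d).\tag{2.4}$$
For $r,m\lesssim1$, Sobolev's inequality gives $e_m\lesssim1$.

**Lemma 2.3.** *Let $\mathcal S$ be a spherical layer of thickness $d$. Suppose $H_j=H_j'$ ($j=1,2$) in and inside $\mathcal S$, while $H_1=H_2$ and $H_1'=H_2'$ in and outside $\mathcal S$. Then $\operatorname{Tr}^-H_1-\operatorname{Tr}^-H_2$ and $\operatorname{Tr}^-H_1'-\operatorname{Tr}^-H_2'$ differ by at most $Cd^{-2}\int_{\mathcal S}(\rho_1+\rho_2+\rho_1'+\rho_2')$.*

*Proof.* Let $\theta^2+\tilde\theta^2=1$, with $\theta=1$ inside and $\theta=0$ outside $\mathcal S$. Let $\gamma_j,\gamma_j'$ be the negative spectral projections. Use the trial state $\theta\gamma_1\theta+\tilde\theta\gamma_2'\tilde\theta$ for $H_1'$ and $\theta\gamma_2'\theta+\tilde\theta\gamma_1\tilde\theta$ for $H_2$, and apply the IMS formula. The reverse inequality is symmetric. ∎

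**Lemma 2.4.** *For $U\ge0$, $\Omega\subset\mathbb R^3$ and fixed $C_0$,*
$$\operatorname{Tr}^-(T_A+\beta-U-C_0r^{-1}\mathbf 1_\Omega)\gtrsim-\int(U^{5/2}+U^4+|b|^2)-\int_\Omega r^{-5/2}.$$

*Proof.* We follow [8]. For $0<\theta\le1$ we have $T_A+\beta\ge\theta(\Pi^2-|b|)$. By the CLR inequality, the number of eigenvalues below $-e$ is at most
$$C\int\Big(|b|-\frac e{2\theta}\Big)_+^{3/2}+C\theta^{-3/2}\int\Big(U-\frac e4\Big)_+^{3/2}+C\theta^{-3/2}\int_\Omega\Big(\frac{C_0}r-\frac e4\Big)_+^{3/2}.$$
Take $\theta=\min(1,e_0/e)$ with a large constant $e_0$. For $e>e_0$ the last term is below $1/2$. Since the count is an integer, we may drop this term after doubling the others. Integrate over $e$. ∎

### 2.3. Reduction to Lipschitz potentials

Let $r_*=\min(Z,100\bar r)$ in the ionic case and $r_*=\min(Z,\bar r/4)$ otherwise. Let $R=C\min(Z,Z^{1/2}\beta^{-1/4})$ with $C$ large, so that $V\lesssim R^{-2}$ for $r\ge R$. Denote by $H_A^c$ the operator obtained by lowering $V$ in $r>2R$ so that it tends linearly to $-\infty$.

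**Proposition 2.5.** *Let $0<\varepsilon<1$. For every $A$ there is $\tilde A$, supported in $r\le r_*$, with $g(\tilde A)\le\varepsilon\zeta_0/\ell$ and $\|g(\tilde A)\|\lesssim\|b\|$, such that*
$$\operatorname{Tr}H_A\gamma\ge\operatorname{Tr}^-H^c_{\tilde A}-C\big(\varepsilon^{-1}\|b\|^2+(\beta^{1/2}Z^{1/3}+Z^{-1/2})\|b\|+\beta^{1/2}+Z^{-1}\big)$$
*whenever $0\le\gamma\le1$ and $\operatorname{Tr}\gamma\lesssim Z$.*

*Proof.* Localization to $r\le2R$ costs $ZR^{-2}\lesssim\beta^{1/2}+Z^{-1}$. So it suffices to estimate $\operatorname{Tr}^-H_A^c$ with $A$ cut off to $r\le4R$.

*Step 1: Lipschitz truncation* [12]. Split $A=\sum A^j$ dyadically, with $A^j$ supported well inside $S_j=\{2^{j-2}<\ell<2^{j+2}\}$. Let $g_j$ be the maximal function of $g(A^j)$, restricted to $S_j$, and let $g=\sum g_j$. Then $\|g\|\lesssim\|b\|$.

The function $A^j$ is $C\lambda$-Lipschitz on $\{g_j\le\lambda\}$. Let $A^j_\lambda$ be a Lipschitz extension from this set, so that $g(A^j_\lambda)\lesssim\min(\lambda,g_j)$. If $S_j\subset\{r\le r_*\}$, choose a dyadic number $\lambda_j\asymp\varepsilon\zeta_0/\ell$ with a small implied constant. Otherwise put $\lambda_j=0$. Define
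$$A_\lambda=\sum_jA^j_{\max(\lambda,\lambda_j)},\qquad\tilde A=A_0.$$

*Step 2: levels $\lambda\ge1$.* Call a unit cube $Q$ bad if $\int_{10Q}g^2>1/2$. There are $O(\|b\|^2)$ bad cubes. Let $\chi$ vanish on them and equal $1$ at distance $1$ from them. Localize into a fixed neighbourhood of the bad cubes and a complementary region where $\chi=1$. By Lemma 2.4 the first piece contributes at least $-C\|b\|^2$. In the second piece $A$ may be replaced by $A_1+\chi(A-A_1)$.

On a good cube, $g\le1$ on at least half of the volume. Poincaré's inequality therefore shows that the fields of $A_1+\chi(A_\lambda-A_1)$ are bounded in $L^2$ on unit balls. Hence $\rho\lesssim1$ by Lemma 2.2, also after adding the localization error to the potential. Removing that error costs $C\|b\|^2$.

The function $\chi(A_{2\lambda}-A_\lambda)$ is $C\lambda$-Lipschitz. By Lemma 2.1, descending dyadically to $A_1$ costs $\sum_{\lambda\ge1}\lambda|\{g>\lambda\}|\lesssim\|b\|^2$.

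*Step 3: levels $\lambda<1$.* Descending further costs
$$\sum_j\sum_{\lambda_j\le\lambda<1}\lambda(\rho_j+\lambda^{3/2})|\{g_j>\lambda\}|.$$
By Lemma 2.2 we may take $\rho_j=\zeta_0^3\lesssim\lambda/\varepsilon$ if $\lambda_j>0$, and $\rho_j=(\beta+\zeta_0/\ell)^{3/2}$ otherwise. The latter function has $L^2$ norm $O(\beta^{1/2}Z^{1/3}+Z^{-1/2})$ on $r_*\lesssim r\lesssim R$. Summing over $\lambda$ gives the claim. ∎

## 3. Local trace asymptotics: regular zone

### 3.1. Toy model

Let $H_A=(\sigma\cdot\Pi)^2-V$, where $\Pi=hD-A^0-A$ and $A^0$ has field strength $\mu$. Assume $h\lesssim1$, $\mu h\lesssim1$ and
$$|\nabla V|\asymp1,\qquad|\nabla^2V|\lesssim1/r,\qquad V\le C-r/C.$$
Let $A$ be supported in a fixed ball, with $|\nabla A|\le\varepsilon$ for a small constant $\varepsilon$. Put $\omega=h^{2/3}$ and $q=(\omega+\mu h)^{1/2}$.

**Proposition 3.1.** $|\operatorname{Tr}^-H_A-\operatorname{Tr}^-H_0|\lesssim qh^{-4/3}+qh^{-2}\|\nabla A\|$.

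*Proof.* We shall turn off Planck's constant along the external field, using
$$H^s=s^2\Pi_3^2+\Pi_\perp^2-V\mp\mu h,\qquad0<s\le1.$$
Below $H$ is either $H^s$ or $H_A$ (with $s=1$), and $\mathcal N=s^{-1}h^{-3}$. Rescaling $x_3$ in (2.3), and using the diamagnetic heat kernel bound, we get
$$e_m\lesssim\mathcal N(m+\mu h)\quad(\omega\le m\lesssim1),\qquad e_m\lesssim\mathcal Nm^{3/2}\quad(m\ge1),\qquad\int e_C\lesssim\mathcal N.\tag{3.1}$$

The magnetic translation generator $K=hD+A^0-A$ satisfies $i[H,K]/h=\nabla V+\Phi$. Here $\Phi$ is a sum of terms $b\Pi$ and $\Pi b$ with bounded constant matrix coefficients. Since $i[K,v]/h=\operatorname{div}v$,
$$\sum v_{ki}\cdot(\nabla V+\Phi)_{ik}\,G[i,k]=\operatorname{Tr}\big(G(H)\operatorname{div}v\big).\tag{3.2}$$
For $v=\nabla V/|\nabla V|^2$ this becomes
$$\operatorname{Tr}G'(H)=\operatorname{Tr}\big(G(H)\operatorname{div}v\big)+\sum v_{ki}\cdot(\nabla V)_{ik}\tau_G-\sum v_{ki}\cdot\Phi_{ik}G[i,k].\tag{3.3}$$
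We have $|\tau_G|\le|\Delta||\phi_i-\phi_k|$ with $\phi(\lambda)=\int_\lambda^\infty|dG''|$. By (2.1), the middle term of (3.3) is therefore $O(h^2\mathcal N\operatorname{Var}G'')$.

*Step 1: density of states.* We claim that
$$\int e_m\lesssim\mathcal Nm\qquad(\omega\le m\lesssim1).\tag{3.4}$$
Let $G'$ be a nonnegative bump equal to $1$ on $[-m,m]$ and supported in $[-2m,2m]$. The first two terms of (3.3) are $O(\mathcal Nm)$. In the last term, pairs inside $[-4m,4m]$ contribute $O(\varepsilon\int e_{4m})$.

For the other nonzero terms, $|\Delta|\gtrsim m$ and $|G[i,k]|\lesssim m/|\Delta|$. On these pairs, (2.1) with a ramp over $[-4m,4m]$ gives $\sum|v_{ik}|^2|\Delta|\lesssim h^2\mathcal N$. Also $\sum|\Phi_{ik}|^2|\Delta|^{-3}\lesssim\mathcal Nm^{-3}$. So they contribute $O(hm^{-1/2}\mathcal N)=O(m\mathcal N)$. Divide by $m$, take the supremum over $m$, and absorb the term with $\varepsilon$. This proves (3.4).

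We record two consequences. First,
$$\int e_\omega/r\lesssim\mathcal Nq\omega^{1/2}.\tag{3.5}$$
Second, put $m=\max(\omega,|\lambda_i|,|\lambda_k|)$ and sum over pairs with $\min(\lambda_i,\lambda_k)\le\omega$. Then
$$\sum|X_{ik}||\Phi_{ik}||c_{ik}|\lesssim\mathcal Nqh^{-1}\|b\|\tag{3.6}$$
in each of these cases:

- $|c|\lesssim m^{-2}$, and $X$ is bounded or equals $\Phi$;
- $|c|\lesssim(\omega m)^{-1}$, $X$ is bounded, and one eigenvalue lies in $[-\omega,\omega]$.

Indeed, on each dyadic block $\sum|\Phi_{ik}|^2\lesssim\|b\|^2\sup e_m$. Apply Cauchy–Schwarz, (3.1) and (3.4), and sum the geometric series.

*Step 2: smoothing.* Let $f=\min(\cdot,0)$. Let $F$ be its convolution with an even mollifier of width $\omega$ and zero second moment. Then $f-F=G'$, where $G$ is supported in $[-\omega,\omega]$, $|G|\lesssim\omega^2$ and $\operatorname{Var}G''\lesssim1$. By (3.3), (3.5) and (3.6), $\operatorname{Tr}(f-F)(H_A)$ is within the asserted error.

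Next we remove the term $h\sigma\cdot b$ from $\operatorname{Tr}F(H_A)$. Its first-order effect is $h\operatorname{Tr}b_3(F'(H^1_+)-F'(H^1_-))$ up to sign, where $\pm$ labels the spin. By (3.1) this is $O(q^2h^{-2}\|b\|)$. The second-order remainder is $O(\omega^{-1}h^{-1}\|b\|^2)$. Both are admissible.

*Step 3: reduction of dimension.* Apply (2.1) to $x_3$, and then use $K_3=\Pi_3$. This gives a one-directional version of Stubbe's identity [6]:
$$\partial_s\big(s\operatorname{Tr}F(H^s)\big)=2s^2\sum|(\Pi_3)_{ik}|^2\tau_F=2s^2h^2\sum|(\partial_3V+\Phi_3)_{ik}|^2\frac{\tau_F}{\Delta^2}.$$
Here $|\tau_F|/\Delta^2\lesssim m^{-2}$. With $\phi$ a unit ramp over $[-2\omega,2\omega]$, Taylor's formula gives
$$\tau_F/\Delta^2=\tfrac1{12}F''[i,k]+O(\omega^{-3}|\Delta||\phi_i-\phi_k|).$$
Subtract from the last sum one twelfth of (3.2) with $G=F''$ and $v=(0,0,\partial_3V)$. The right side of (3.2) is $O(\mathcal Nq\omega^{-1/2})$ by (3.5). The remaining terms without $\Phi$ are $O(\omega^{-3}h^2\mathcal N)$ by (2.1), and those with $\Phi$ are covered by (3.6). So the derivative is within the asserted error, uniformly in $s$.

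Dirichlet–Neumann bracketing in $x_3$, in the gauge $A_3=0$, gives
$$\lim_{s\to0}s\operatorname{Tr}F(H^s)=\frac1{2\pi h}\int\operatorname{Tr}p\big(H_\perp(x_3)\big)\,dx_3,\qquad p(\lambda)=\int F(\xi^2+\lambda)\,d\xi.$$
Here $H_\perp=\Pi_\perp^2-V\mp\mu h$ acts in $\mathbb R^2$, and only a bounded range of $x_3$ contributes.

*Step 4: the planar operator.* The function $p$ is a mollification of $-\frac43(-\lambda)_+^{3/2}$. Hence $|\tau_p|\lesssim\Delta^2m^{-3/2}$, where now $m=\max(|\lambda_i|,|\lambda_k|)$. At bounded energies the planar density and trace are $O(h^{-2})$. On a dyadic block, (2.1) gives
$$\sum|A_{ik}|^2\Delta^2\lesssim m\|\nabla A\|^2_{L^2(\mathbb R^2)},\qquad\sum|x_{ik}|^2\Delta^2\lesssim m.$$
The equation of motion gives $\Delta^2|x_{ik}|\lesssim\mu h|\Delta||x_{ik}|+h^2|(\nabla V+\Phi)_{ik}|$. By (2.2), the derivative of $\operatorname{Tr}p(H_\perp)$ along the segment from $0$ to $A$ is at most
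$$\frac Ch\|\nabla A\|_{L^2(\mathbb R^2)}\sum_m\min\Big(m^{1/2},\ \frac{\mu h+h}{m^{1/2}}+\frac hm\Big)\lesssim\frac qh\|\nabla A\|_{L^2(\mathbb R^2)}.$$
Integration over $x_3$ finishes the proof. ∎

### 3.2. Rescaling

**Corollary 3.2.** *Return to $h=1$, and let $\Omega=B(x_0,d)$. Suppose that on $8\Omega$*
$$V\lesssim\zeta^2,\qquad|\nabla V|\asymp\zeta^2/d,\qquad d|\nabla^2V|\le c|\nabla V|,\qquad\beta+d^{-2}\lesssim\zeta^2,$$
*with $c$ small. Let $A_1=A_2$ outside $\Omega$, and let $G=\sum_i(|\nabla A_i|+|A_i|/d)\le\varepsilon\zeta/d$ on $8\Omega$, with $\varepsilon$ small. Then*
$$|\operatorname{Tr}^-H^c_{A_1}-\operatorname{Tr}^-H^c_{A_2}|\lesssim\Big((\zeta d)^{-1/3}+\frac{\beta^{1/2}}\zeta\Big)\Big(\zeta^{10/3}d^{4/3}+\zeta^3d^{3/2}\|G\|_{L^2(8\Omega)}\Big).$$

*Proof.* Outside $2\Omega$, cut off the $A_i$ and interpolate $V$ to a cone $C'-|\nabla V(x_0)||x-x_1|$. Choose the cone tangent to $V$ at $x_0$, with $|x_1-x_0|=d/c$. By Lemmas 2.2 and 2.3 this changes the difference by $O(\zeta^3d)$. Rescale, and apply Proposition 3.1 with $h=1/(\zeta d)$ and $\mu h=\beta/\zeta^2$. ∎

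## 4. Local trace asymptotics: singular zone

### 4.1. Statement

Let $L$ be large and $\varepsilon$ small. We treat two cases together; the second is needed only for (1.2):
$$\text{(S)}\quad V_*=1/r,\quad\ell=(1+r^2)^{1/2};\qquad\qquad\text{(R)}\quad V_*=1/L,\quad\ell\equiv L.$$
Let $H_A$ be a Pauli operator with a confining potential equal to $V_*+\varphi$ for $r\le8L$. Assume that $\varphi(e^\theta x)$ is analytic in $\theta$ in a fixed disc about $0$, and that for $r\le8L$
$$|\partial_x^k\varphi(e^\theta x)|\le\varepsilon L^{-1}V_*^{|k|}\quad(|k|\le2),\qquad\beta\le\varepsilon L^{-3/2},\qquad g(A)\le\varepsilon\ell^{-3/2}.$$

Let $\Gamma$ be the broken line $0\to C(i-1)\to-C$, where $-C$ lies well below the spectrum, and write $\eta=|z|$. Let $\eta_0=ML^{-3/2}$, where $M\le L^{1/2}$ is sufficiently large. Fix a smooth function $\phi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $\int_0^\infty\phi\,\eta^k\,d\eta=0$ for $1\le k\le12$. Split $f=\min(\cdot,0)$ as $f=f_1+F$, where
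$$f_1(\lambda)=\frac1{2\pi}\operatorname{Im}\int_\Gamma\big(1-\phi(\eta/\eta_0)\big)\frac{z^2\,dz}{(\lambda-z)^2}.\tag{4.1}$$
Without the cutoff this integral equals $f$. Thus $F=\eta_0F_1(\lambda/\eta_0)$, where $F_1$ is Lipschitz, $F_1'$ has bounded variation and $\int F_1=0$. Moreover $F_1$ and its derivatives are $O(|\lambda|^{-10})$ at infinity.

**Proposition 4.1.** *Let $A,A'$ satisfy these assumptions and coincide for $r\ge L$. Put $G=\|g(A)+g(A')\|_{L^2(r\le4L)}$. Then*
$$|\operatorname{Tr}f_1(H_A)-\operatorname{Tr}f_1(H_{A'})|\lesssim G^2+L^{-1/5}G+L^{-1/2}M^{-1}.$$

### 4.2. The scaled resolvent

Let $A$ be supported in $r\le4L$. Let $\chi=1$ for $r\le6L$ and $\chi=0$ for $r\ge8L$. For $0\le u\le u_1$, with $u_1$ a small constant, put $\Pi=D-A-e^{2iu}\chi A^0$ and
$$\mathcal H=\Pi^2-e^{2iu}\big(V_*(e^{iu}x)+\chi(x)\varphi(e^{iu}x)\pm\beta+z\big),\qquad R=\mathcal H^{-1}.$$
Here $z\in\Gamma$ and $\eta_0\le\eta\lesssim1$. Introduce a length, a damping rate, a momentum and two derived functions:
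$$d=(u+\eta^{1/3})^{-2},\quad w=\eta+\frac1{\ell\sqrt d},\quad\zeta=\Big(\eta+\frac1\ell\Big)^{1/2},\quad t=\frac\zeta{\ell w},\quad n=\zeta(1+t).$$
The *inner zone* is $\ell\le C_1d$, with $C_1$ large. There $t\asymp(d/\ell)^{1/2}$, and outside it $t$ is small. In case (R) the inner zone is empty.

Put $\|v\|_+^2=\int w(|v|^2+\zeta^{-2}|\nabla v|^2)$. Let $\|\cdot\|_-$ be the dual norm, and let $\|f\|_0=\|w^{-1/2}f\|$.

A *weight* is a positive function $m$ with $|\nabla\log m|\le cw/\zeta$ and $|\Delta\log m|\le cw$, where $c$ is small. Fixed powers of $\ell,\zeta,w,t$, continued as constants into the inner zone, are weights after smoothing. A weight may also drop by a fixed power of $t$ across a shell $r\asymp L$, and may decay polynomially at infinity.

**Lemma 4.2.** *For any function $|s|\le w$,*
$$\|Rf\|_+\lesssim\|f\|_-,\qquad|Rf(x)|^2+\zeta^{-2}|\nabla RsRf(x)|^2\lesssim n(x)\|f\|_0^2.$$
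*The same holds for the transpose of $R$, and after conjugation by a weight.*

*Proof.* On the vertical part of $\Gamma$ the operator is coercive. On the other part, $\mathcal H$ is a self-adjoint operator $H$ minus $e^{2iu}z$ and an imaginary potential comparable to $iuV_*$, up to terms of relative size $\varepsilon$ that can be absorbed.

Put $v=Rf$ and $Q=\|v\|_+^2$. The imaginary part of $\langle v,f\rangle$ and the real part of $\langle w\zeta^{-2}v,f\rangle$ give
$$I:=\int(\eta+uV_*)|v|^2\lesssim\|f\|_-Q^{1/2},\qquad Q\lesssim\int w|v|^2+\|f\|_-^2.\tag{4.2}$$
This proves the first bound, except in case (S) with $u<\eta^{1/3}$.

In that case let $\chi_1$ cut off to $r\le2d$. Take the virial identity for $H$ with the vector field $\chi_1x$, and subtract $\frac32\operatorname{Re}\langle\chi_1v,Hv\rangle$. The main integrand is
$$2|\Pi v|^2-|v|^2/r-\tfrac32\big(|\Pi v|^2-|v|^2/r\big)=\tfrac12\big(|\Pi v|^2+|v|^2/r\big).$$
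The contributions of $\varphi$, of the magnetic field and of $1-\cos u$ are small multiples of this. Hence
$$\int_{r\le d}\Big(|\Pi v|^2+\frac{|v|^2}r\Big)\lesssim\int_{r\asymp d}\Big(|\Pi v|^2+\frac{|v|^2}d\Big)+\int_{r\le2d}|Hv|\,(r|\Pi v|+|v|).$$
Multiply by $d^{-1/2}\asymp\eta^{1/3}$. Bound the first term on the right by Caccioppoli's inequality, and insert $|Hv|\lesssim|f|+(\eta+u/r)|v|$ in the second. With (4.2) we obtain
$$Q\lesssim I+(IQ)^{1/2}+\|f\|_0Q^{1/2}+\|f\|_0^2.$$
So $\|Rf\|_+\lesssim\|f\|_0$. Duality and (4.2) then replace $\|f\|_0$ by $\|f\|_-$.

Next, (2.3) on a ball of radius $c\ell$ gives $|v(x)|^2\lesssim(\zeta+\zeta^2/(\ell w))\|f\|_0^2$. Near the nucleus use Sobolev's inequality and $1/w\lesssim n$. For $v=RsRf$, both $v$ and $\zeta^{-2}\mathcal Hv$ are pointwise $O(n^{1/2}\|f\|_0)$, so interior elliptic estimates at scale $1/\zeta$ bound the gradient. Near the nucleus, first multiply $v$ by $\exp(e^{iu}r/2)$, which removes the Coulomb singularity.

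Finally, conjugation by a weight adds a first-order term bounded by $Ccw(|v|+|\nabla v|/\zeta)$, which is absorbed. ∎

The proof also allows a term $\sigma\cdot b$ in $H$.

**Trace rule.** Say that $X$ has *size* $s$ if it is a sum of operators $c$, $(c/\zeta)D$, $D(c/\zeta)$ and $D(c/\zeta^2)D$ with $|c|\lesssim s$. Its norm from $\|\cdot\|_+$ to $\|\cdot\|_-$ is $O(\sup s/w)$. By Lemma 4.2, $cR$ and $(c/\zeta)DR\eta R$ have Hilbert–Schmidt norm $O(\|c\sqrt{n/w}\|)$ with respect to $\|\cdot\|_0$.

In a cyclic product, mark two factors. Suppose each has its own adjacent block whose other end meets a multiplication operator. The block is $R$, or $R\cdot1\cdot R$ if a derivative separates it from the coefficient. Then
$$|\operatorname{Tr}(X_1R\cdots X_kR)|\lesssim\prod_{\rm marked}\big\|m_js_j\sqrt{n/w}\big\|\prod_{\rm others}\sup\frac{m_js_j}w\tag{4.3}$$
for any weights with $\prod m_j=1$. An unmarked factor $1$ costs $1/\eta$. Alternatively, weights let us charge it the local value of $1/w$.

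### 4.3. Estimates of the current

Put $J(a,A)=\operatorname{Tr}(\{a,\Pi\}R^3)$, which is half the derivative of $\operatorname{Tr}R^2$ in the direction $a$. Let $a$ be supported in $r\le4L$. Put $a_*=|a|/\ell$ if $\eta\ell\lesssim1$ on $\operatorname{supp}a$, and $a_*=g(a)$ otherwise. Define
$$K=\ell d\ \text{ in the inner zone},\qquad K=\frac{\zeta^5}{w^3}+\frac1{w(1+\eta\ell)^2}\ \text{ outside it}.$$

**Lemma 4.3.** *For every weight $m$:*

(a) $\eta^2|J(a,A)-J(a,0)|\lesssim\|mK^{1/2}a_*\|\,\|m^{-1}K^{1/2}g(A)\|$.

(b) *The same bound holds for $\eta^2|J(a,0)|$, with $\beta\mathbf 1_{r\le8L}$ in place of $g(A)$.*

(c) *If $a$ is supported in one dyadic range of $\ell$, then $\eta^2|J(a,0)|\lesssim\ell^{3/2}t^2\|a_*\|$.*

*Proof.* Write $g=g(A)$. Along the path $sA$, the derivative $W=\partial_s\mathcal H=-\{A,\Pi\}$ has size $g\ell\zeta$. In $W$ the derivative may be placed on either side of $A$. Split $a$ into a part supported in $\ell\le8C_1d$ and a part supported in $\ell\ge4C_1d$.

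*Inner part.* In $\partial_sJ$ mark $\{a,\Pi\}$ and $W$. In the term containing $a\cdot A$, mark two square roots of this function. Two factors $1$ cancel $\eta^2$, and (4.3) gives (a), since $\ell^2\zeta^2n/w\asymp\ell d$.

*Outer part.* Let $Y$ equal $x$ for $\ell\ge2C_1d$ and vanish in the inner zone. Put $P=\frac i2[\mathcal H,Y]$ and $\Phi=[\mathcal H,P]$. Then $P=\Pi$ on $\operatorname{supp}a$. From $\operatorname{Tr}a\cdot[Y,R^2]=0$ we get
$$J=\operatorname{Tr}a\cdot(PR^3+R^3P-RPR^2-R^2PR)=-\operatorname{Tr}a\cdot[R^2,R\Phi R].\tag{4.4}$$
Decompose $\Phi=\Phi_b+\Phi_0+\Phi_1$ as follows:

- $\Phi_b$ consists of the terms containing $b$, and has size $g\zeta$;
- $\Phi_0$ is the force of the potential and of the external field;
- $\Phi_1$ contains the higher derivatives of $Y$, has size $\ell^{-2}$, and is supported where $t\asymp1$.

For $\Phi_0$ we commute once more:
$$-[R^2,R\Phi_0R]=R^3XR^2+R^2XR^3,\qquad X=[\mathcal H,\Phi_0].$$
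The operator $X$ has size $\zeta\ell^{-3}$, apart from terms of size $\zeta^2L^{-5/2}$ on $\operatorname{supp}\nabla\chi$. These lie at distance $\gtrsim L$ from $\operatorname{supp}a$. A weight gains a factor $t$ on them, so they too may be counted with size $\zeta\ell^{-3}$.

For $\Phi_b$ we use (4.4) as it stands if $\eta\ell\lesssim1$ on $\operatorname{supp}a$. Otherwise we move the outer commutator onto $a$. The terms with $X$ and $\Phi_1$ are differentiated in $s$. This leaves the following products. The last column is the function that (4.3) gives in place of $K$.

| marked factors | other factors | result |
|---|---|---|
| $a$ and $\Phi_b$, with $\eta\ell\lesssim1$ on $\operatorname{supp}a$ | $1,1$ | $w^{-1}(1+\eta\ell)^{-2}$ |
| $[\mathcal H,a]$ (size $a_*\zeta$) and $\Phi_b$ | $1,1,1$ | $\zeta^3/w^2$ |
| $a$ and $\partial_sX$ (size $g\zeta^2/\ell$) | $1,1,1$ | $\zeta^3/w^2$ |
| $a$ and $W$ | $X,1,1,1$ | $\zeta^3/(\ell w^3)$ |

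The products with $\Phi_1$ arise from the last two rows on replacing $X$ and one factor $1$ by $\Phi_1$. They obey the same bounds, because $t\asymp1$ on $\operatorname{supp}\Phi_1$. Each product has the two blocks required by (4.3), once $W$ is suitably ordered. Since $w+1/\ell\lesssim\zeta^2$, every entry is $O(K)$. This proves (a).

When both vector potentials vanish, $R$ equals its transpose while $\{a,D\}$ changes sign, so $J=0$. To obtain (b), repeat the proof with $e^{2iu}\chi A^0$ in the role of $A$ and no external field.

For (c), use the same products at $A=0$ without differentiating. Mark $a$ and one factor $1$, the latter with a weight concentrated near $\operatorname{supp}a$. Outside the inner zone (4.3) gives $\ell^{5/2}(\zeta/w)(\zeta\ell^{-3}/w)\|a_*\|$. Inside it gives $\eta\sqrt{\ell d}\,d^2\|a_*\|$. Both are $O(\ell^{3/2}t^2\|a_*\|)$. ∎

### 4.4. Endgame

*Proof of Proposition 4.1.*

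*Step 1: locality.* Suppose two operators coincide in a shell $r\asymp L$ and on one side of it. Let $\psi$ be the indicator of that side. With nested cutoffs $\chi_j$ in the shell,
$$\psi(R_1-R_2)=\psi R_2[\mathcal H,\chi_1]R_2\cdots R_2[\mathcal H,\chi_J](R_1-R_2).$$
Each commutator has size $tw$, and its derivative can be placed on either side. Mark two of them, take $J=20$, and use Cauchy's formula in $z$. The trace norm of $\psi(R_1^k-R_2^k)$ is then at most
$$C\eta^{1-k}L^3\zeta wt^{20},\tag{4.5}$$
with the functions evaluated at $r=L$.

For $u=0$ this argument uses only estimates in the shell and $\|R\|\lesssim1/\eta$. It therefore applies, with $w=\eta$, to the original operators on all of $\Gamma$. Passing to the trace norm in $L^2$ adds a factor $1/\eta$.

Split the trace at $r=2L$. Outside, compare $A$ with $A'$. Inside, compare each operator with its model, namely $\mathcal H|_{u=0}-\sigma\cdot b$ with the potential $A$ or $A'$ cut off between $3L$ and $4L$. By (4.1) and (4.5), passing to the models costs $O(L^{-1/2}M^{-1})$. It now suffices to treat $A'=0$.

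*Step 2: spin.* We remove $\sigma\cdot b$. By (4.3) the second-order remainder is $O(\int\|b\sqrt{n/w}\|^2d\eta)=O(G^2)$.

For the first-order term, note that $|f_1''(\lambda)|\lesssim\eta_0/(\lambda^2+\eta_0^2)$. By Lemma 4.2 at $\eta=\eta_0$, the corresponding density is $O(n)=O(L^{1/2}/\ell)$. The two spin components differ by the shift $2\beta$. So this term is $O(\beta\int n|b|)=O(L^{-1/2}G)$.

*Step 3: scaling.* Put $\mathcal T(u,A)=e^{4iu}\operatorname{Tr}(R_A^2-R_0^2)$. This quantity is invariant under a simultaneous real dilation of the analytic coefficients, of $\chi$ and of $A$. Its $u$-derivative is $i$ times the derivative under dilation of the analytic coefficients alone. Therefore
$$|\partial_u\mathcal T(u,A)|\le2|J(A+x\cdot\nabla A,A)|+2|\operatorname{Tr}U(R_A^3-R_0^3)|,$$
where $U$ has size $\zeta^2$ and is supported in $\operatorname{supp}\nabla\chi$. By (4.5), the last term contributes $O(\iint L^3\zeta^3t^{20}\,du\,d\eta)=O(L^{-1/2}M^{-1})$.

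Let $A_\eta$ be a cutoff of $A$ to $\eta\ell\le2$. Write
$$\mathcal T(0,A)=\big(\mathcal T(0,A)-\mathcal T(0,A_\eta)\big)+\mathcal T(u_1,A_\eta)-\int_0^{u_1}\partial_u\mathcal T(u,A_\eta)\,du.$$
Apart from the term with $U$, the three summands are bounded by integrals of currents with $a_*\lesssim g(A)$.

Put $\hat\ell=\max(\ell,C_1d)$ and $m_0=\min(1,\eta\hat\ell)^2$. Then $m_0\asymp1$ on $\operatorname{supp}(A-A_\eta)$. Uniformly in $x$,
$$\int m_0^2K|_{u=0}\,d\eta+\int K|_{u=u_1}\,d\eta+\iint K\,du\,d\eta\lesssim1.\tag{4.6}$$
We check the last integral; the other two are simpler. A dyadic range of $d$ has measure $O(d^{-2})$, so the inner zone gives $\sum_{d\gtrsim\ell}\ell/d\lesssim1$. Outside it $w\gtrsim\eta+u/\ell+\ell^{-3/2}$, which handles $\eta\le1/\ell$. For $\eta\ge1/\ell$ we have $\zeta^5/w^3\asymp\eta^{-1/2}$.

The same computation allows an extra factor $(\hat\ell/\ell)^{4/5}$ in (4.6). With $t^2$ in place of $K$, it gives $O(\ell^{-2}\log2\ell)$.

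By Lemma 4.3(a) and (4.6), replacing every current by $J(a,0)$ costs $O(G^2)$. Split $a$ at $\ell=L^{1/2}$. For the part with $\ell\lesssim L^{1/2}$, use (b) with the additional weight $\hat\ell^{2/5}$. This gives $L^{1/5}G\|\beta\ell^{-2/5}\|_{L^2(r\le8L)}\lesssim L^{-1/5}G$. For the rest, (c) gives $G\sum_{\ell\gtrsim L^{1/2}}\ell^{-1/2}\log2\ell\lesssim L^{-1/5}G$. ∎

## 5. Global trace asymptotics for the Thomas–Fermi potential

Put $L=c\min(Z^{2/3},\beta^{-2/3})$, with $c$ a small constant.

### 5.1. An analytic approximation

In our units $\Delta V=4\pi Z^{-1}P_\beta'(V)$. Let $\tilde V$ be the radial solution of the same equation with $P_0$ in place of $P_\beta$, such that $\tilde V-V\to0$ at the origin.

The trapezoid rule gives $|P_\beta(w)-P_0(w)|\lesssim\beta^2w^{1/2}$. Integrating by parts, for $r\lesssim L$,
$$\int_0^rs^2(P_\beta'-P_0')(V)\,ds=\int_0^r\frac{s^2}{V'}\,d\big[(P_\beta-P_0)(V)\big]=O(\beta^2r^{7/2}).$$
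Gronwall's inequality then yields
$$|V-\tilde V|\lesssim Z^{-1}\beta^2r^{5/2}.\tag{5.1}$$
By Picard iteration, $Z^{2/3}(\tilde V-1/r)$ is a bounded analytic function of $(r/Z^{2/3})^{1/2}$ in a fixed disc. So $\tilde V$ satisfies the assumptions of case (S) when $c$ is small.

### 5.2. Main estimate

**Proposition 5.1.** *If $0\le\gamma\le1$ and $\operatorname{Tr}\gamma\lesssim Z$, then*
$$\operatorname{Tr}H_A\gamma\ge\operatorname{Tr}^-H_0-C\big(\|b\|^2+(L^{-1/6}+\beta^{1/2}Z^{1/3})\|b\|+L^{-1/2}\big).$$

*Proof.* Apply Proposition 2.5 with a small constant $\varepsilon$. Cover $\{L/2\le r\le r_*\}$ by balls of radius $c'\ell$ with bounded overlap. Remove $\tilde A$ from one ball at a time by Corollary 3.2 with $\zeta=\zeta_0$.

For $\ell\le Z^{2/3}$, a dyadic shell costs
$$\ell^{-1/2}+\beta^{1/2}\ell^{1/6}+(\ell^{-1/6}+\beta^{1/2}\ell^{1/2})\|g(\tilde A)\|_{L^2(r\asymp\ell)}.$$
For larger $\ell$ all four coefficients decrease geometrically. Since $\beta^{1/2}Z^{1/9}\le\beta^{1/3}$, the sum is admissible.

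The remaining potential is supported in $r\le L$. Modify $V$ in $r\ge8L$ so that it equals $-r/L^2$ for $r\ge10L$. By Lemma 2.3 this changes the difference of traces by $O(L^{-1/2})$. Replacing $V$ by $\tilde V$ in $r\le8L$ costs $O(Z^{-1}\beta^2L^4)=O(L^{-1/2})$, by (5.1) and Lemma 2.2.

Apply Proposition 4.1 with a constant $M$. It remains to bound $\operatorname{Tr}F(H)$. By (2.4) and the CLR inequality, there are $O(mL^{5/2}(1+mL)^4)$ eigenvalues in $[-m,m]$ for $m\ge L^{-3/2}$. Here we use that for $m\le1/L$ each eigenfunction has half its mass in $r\le CL$. Hence $\operatorname{Tr}|F(H)|\lesssim\eta_0^2L^{5/2}\lesssim L^{-1/2}$. Finally, $\operatorname{Tr}^-H_0^c\ge\operatorname{Tr}^-H_0$. ∎

### 5.3. Improved estimate

Put $h=Z^{-1/3}$, $\epsilon_0=h+B/Z$ and $\varsigma=\epsilon_0^\delta$. A quantity is *moderate* if it is $O(\varsigma^{-C})$ with $C$ independent of $\delta$. It is *negligible* if it is a moderate multiple of a fixed positive power of $\epsilon_0$. We choose $\delta$ last.

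**Proposition 5.2.** *If $\epsilon_0$ is small, the error in Proposition 5.1 can be replaced by*
$$C\big(\epsilon_0^{-1/4}\|b\|^2+Z^{-1/9}\|b\|+\varsigma Z^{-1/3}\big).$$

*Proof.* Apply Proposition 2.5 with $\varepsilon=\epsilon_0^{1/4}$. Then pass to Thomas–Fermi units, dividing lengths by $Z^{2/3}$ and energies by $Z^{-2/3}$. Planck's constant becomes $h$, and the last error term becomes $\varsigma h^{-1}$.

*Step 1: the boundary zone.* If $\bar r\ge8/\varsigma$, remove $\tilde A$ from $r\ge1/\varsigma$ as before, at the cost $O(\varsigma h^{-1})$, and put $r_1=3/\varsigma$.

Otherwise we are in the ionic case. Put $s=\varsigma^{100}$ and $r_1=(1-s)\bar r$. In $r\ge(1+s)\bar r$ the potential is negative, and Lemmas 2.1 and 2.2 remove $\tilde A$ at a moderate multiple of $h^{-1/2}$. In the layer $|r-\bar r|\lesssim s\bar r$, use Corollary 3.2 on $O(s^{-2})$ balls of radius $c's\bar r$, with $\zeta^2$ reduced by the factor $s$. This removes $\tilde A$ from $r\ge(1-3s)\bar r$ and gains a factor $s^{1/2}$ in the errors.

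In both cases Lemma 2.3 lets us modify the potential in $r>r_1$ at the cost $O(\varsigma h^{-1})$. We continue it smoothly, with slope $\asymp-r_1^{-5}$ and with $r^2V$ decreasing. The proof of (5.1) shows that $V-\tilde V$ is a moderate multiple of $(B/Z)^2h^2$ on $r\le r_1$. So we may assume $V=\tilde V$ there.

*Step 2: removing the field from $f_1$.* Cover the support of the remaining potential by one ball of type (S) and moderately many balls that rescale to type (R). Apply Proposition 4.1 in each, with a common $\eta_0=Mh$. If $M$ is a large power of $1/\varsigma$, the total error is admissible. It remains to show that
$$\operatorname{Tr}F(H)=O(\varsigma h^{-1}),\tag{5.2}$$
both with and without the remaining potential.

*Step 3: an almost invariant measure.* Let $\mathsf h=p^2-V$ and $\Sigma=\{\mathsf h=0\}$. Consider symbols $a$ with moderate derivatives, supported where $r$, $1/r$ and $|p|$ are moderate. Quantize them with kernels supported near the diagonal. There the total vector potential and its gradient are negligible. Schur's test and the leading-order calculus show that
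$$\tfrac ih[H,\operatorname{Op}a]-\operatorname{Op}\{\mathsf h,a\},\qquad\operatorname{Op}(\mathsf ha)-\operatorname{Op}(a)H,\qquad\operatorname{Op}a\operatorname{Op}a'-\operatorname{Op}(aa')$$
have negligible norms.

Let $|G|+h|G'|$ be bounded by a moderate multiple of $\langle\lambda/h\rangle^{-8}$. By (2.4), $h^2\operatorname{Tr}|G(H)|$ is moderate. Put $\langle a\rangle_G=\operatorname{Tr}\operatorname{Op}(a)G(H)$. Up to negligible multiples of $h^{-2}$, this functional has the following properties:

- it depends only on $a|_\Sigma$;
- it vanishes on symbols of the form $\{\mathsf h,a\}$;
- it is nonnegative for $a,G\ge0$, by Gårding's inequality;
- it equals $\operatorname{Tr}aG(H)$ if $a|_\Sigma$ depends only on $x$.

Fix $m=M'h$, where $M'$ is a large power of $1/\varsigma$. Let $\mu(a)=h^3m^{-1}\langle a\rangle_G$ for $G=\langle\lambda/m\rangle^{-8}$. By (2.4), $\mu\{r\in J\}\lesssim\varsigma^{-2}|J|$. In particular the total mass is $O(\varsigma^{-3})$, and we may discard $r\le\varsigma^C$ for large $C$.

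Let $\Lambda=|x\times p|$. For intervals $I$ with $1/|I|$ moderate, we claim that
$$\mu\{\Lambda^2\in I\}\lesssim\varsigma^{-8}|I|^{1/8}.\tag{5.3}$$
The function $r^2V$ has a single, nondegenerate maximum (Appendix A). If $I$ lies within $|I|^{1/4}$ of the maximal value, these orbits lie in a shell of width $O(|I|^{1/8})$, and (5.3) follows.

Otherwise let $J$ be the set of radii beyond the maximum where $\operatorname{dist}(r^2V,I)\le2|I|$. Then $|J|\lesssim\varsigma^{-3}|I|^{7/8}$. Each orbit spends time $\gtrsim|I|^{1/2}$ in $J$, out of a radial period $T\lesssim\varsigma^{-3}$. Let $\chi(\Lambda^2)$, $\psi(r)$ and $\chi_0(r)$ cut off to $I$, to $J$ and away from the origin. Integrating from perihelion solves
$$\{\mathsf h,a\}=\chi\,(\chi_0-c(\Lambda)\psi),\qquad0\le c\lesssim\varsigma^{-3}|I|^{-1/2}.$$
Invariance and positivity now give (5.3).

*Step 4: averaging.* Suppose $\{\mathsf h,a\}=i\Omega a+e$ on $\Sigma$, with $\Omega$ constant. For $Q=\operatorname{Op}a$ we have
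$$\operatorname{Tr}Q^*QG(H+h\Omega)-\operatorname{Tr}QQ^*G(H)=\sum|Q_{ik}|^2\big(G(\lambda_k+h\Omega)-G(\lambda_i)\big).$$
Up to a negligible operator, $(\lambda_i-\lambda_k-h\Omega)Q_{ik}/h$ is the matrix of $-i\operatorname{Op}e$. By Cauchy–Schwarz, translating $G$ by $h\Omega$ changes $\langle|a|^2\rangle_G$ by a moderate multiple of $h^{-2}\sup|e|$, plus a negligible multiple of $h^{-2}$. For a family with $\sum|a_j|^2\le1$, the same bound holds for the sum, with $\sup(\sum|e_j|^2)^{1/2}$.

By (5.3), we may discard those $\Lambda^2$ within a high power of $\varsigma$ of the two ends of their range. On the other orbits, let $t$ and $\vartheta$ be the time and the angle since perihelion. Let $\Theta(\Lambda)$ be the angle swept in one radial period, and put $\Omega=2\pi/T\lesssim1$. The symbols
$$e^{i\Omega t},\qquad2^{-1/2}\Big(\frac xr+i\,\frac{x\times p}\Lambda\times\frac xr\Big)e^{i(\vartheta-\Theta t/T)}$$
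have modulus one and moderate derivatives. They are eigenfunctions of the flow, with frequencies $\Omega$ and $-\Omega\Theta/2\pi$.

Multiply them by a quadratic partition of unity in $\Lambda$, with mesh a high power of $\varsigma$. On each piece we may then translate $F$ by moderate multiples of $h\Omega$ and of $h\Omega\Theta/2\pi$. The total error is $O(\varsigma h^{-1})$.

Average the translations by multiples of $h\Omega$ against a smooth probability density $w_m$ of width $m$. This replaces $F$ by
$$(h\Omega)^2w_m(\lambda)\,p\Big(\frac\lambda{h\Omega}\Big),\qquad p(y)=\frac1{h\Omega}\sum_kF\big(h\Omega(y-k)\big).$$
The error in the trace is $O(\varsigma^{-C}h^{-1}/M')$, with $C$ independent of $M'$. The periodic function $p$ has mean zero because $\int F=0$, and $|p'|\le\operatorname{Var}F'\lesssim1$.

Let $Q_0\ll M'$ be a large power of $1/\varsigma$. By Dirichlet's theorem there is a reduced fraction $j/q$ with $q\le Q_0$ and $|\Theta/2\pi-j/q|\le1/(qQ_0)$. Averaging over $q$ translations by $h\Omega\Theta/2\pi$ makes $p$ of size $O(1/q)$. Therefore
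$$|\operatorname{Tr}F(H)|\lesssim h^{-1}\Big(\varsigma+\int\frac{\Omega^2}q\,d\mu\Big).$$

We estimate the integral over three classes of orbits.

- *Orbits reaching $r>r_1$.* In the first case of Step 1 they have $\Omega\lesssim\varsigma^3$. In the second they have $\Lambda^2\lesssim s$, and (5.3) applies. Either way they contribute $O(\varsigma)$.
- *Orbits with $q\ge\varsigma^{-4}$.* They contribute $O(\varsigma)$.
- *All other orbits.* Here $\Theta/2\pi$ is within $O(1/Q_0)$ of one of $O(\varsigma^{-8})$ fractions. By Appendix A, $\Lambda$ lies in $O(\varsigma^{-8})$ intervals of length $O(Q_0^{-c})$. For $Q_0$ large, (5.3) gives $O(\varsigma)$.

Appendix A concerns ions and the neutral atom. If $\tilde V$ lies above the neutral solution, their difference is increasing in $r$. It is negligible at the radius where $V$ equals a small fixed power of $\epsilon_0$, by the proof of (5.1). Hence $\Theta$ differs negligibly from its value for the neutral atom. This proves (5.2). ∎

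## 6. Application to the ground state energy

The estimates from above follow from (K2) by taking $A=0$.

### 6.1. Scott term

Let $(\Psi,A)$ have negative total energy, and let $\gamma$ and $\rho$ be the density matrix and density of $\Psi$. Apply Lemma 2.4 to half of the kinetic energy, with $\Omega=\{r\le Z^{2/3}\}$. For small $\kappa$ this gives
$$\operatorname{Tr}T_A\gamma+\|b\|^2\lesssim Z^{1/3}.$$
Apply the lemma again with $U=cZ^{-1/3}\rho^{1/3}\mathbf 1_{\rho>1/Z}$ and $c$ small. This gives $\int\rho^{4/3}\lesssim Z^{2/3}$.

In our units the repulsion carries a factor $Z^{-1}$. By the Lieb–Oxford inequality, positivity of the Coulomb form and (K1), the total energy is at least
$$\mathcal E^{\rm TF}+\int P_\beta(V)+\operatorname{Tr}H_A\gamma+\kappa^{-1}\|b\|^2-CZ^{-1/3}.\tag{6.1}$$
Insert Proposition 5.1 and (K3), and minimize over $\|b\|$. The resulting error is $O(L^{-1/2}+\kappa L^{-1/3}+\kappa\beta Z^{2/3})$.

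In the original units this is (1.1) with $Z^2/4$ as the Scott term. Taking $B=0$ and $N=Z$ and comparing with [4] gives $S(\kappa)=1/8$.

### 6.2. Schwinger and Dirac terms

We may assume that $\epsilon_0$ is small and $\kappa\le Z^{-1/9}$, since otherwise (1.2) follows from (1.1). Then the field energy absorbs the quadratic term of Proposition 5.2. By (K3), it remains to replace the last term of (6.1) by the exchange energy of $P=\mathbf 1(H_0<0)$, up to $O(\varsigma Z^{-1/3})$.

For a near-minimizing pair, Section 6.1 gives $\|b\|^2\lesssim Z^{-1/3}$ and $\operatorname{Tr}H_A\gamma\le\operatorname{Tr}^-H_0+CZ^{-1/3}$. The Hoffmann-Ostenhof and Sobolev inequalities give $\int|b|\rho\lesssim\|b\|N^{1/4}(\operatorname{Tr}\Pi^2\gamma)^{3/4}$. Hence
$$\int\rho^{5/3}\lesssim\operatorname{Tr}\Pi^2\gamma\lesssim Z^{1/3},\qquad\int|A|^2\rho\lesssim\|b\|^2\|\rho\|_{3/2}\lesssim1.$$
It follows that $\operatorname{Tr}H_0(\gamma-P)\lesssim Z^{1/6}$.

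Pass to Thomas–Fermi units and put $\Xi=(\gamma-P)^2+\gamma-\gamma^2$. Then $0\le\Xi\le1$ and
$$\operatorname{Tr}|H_0|\Xi=\operatorname{Tr}H_0(\gamma-P)\lesssim h^{-5/2}.$$
Splitting the spectrum at $|H_0|=h^{1/4}$ and using (2.4) gives the first bound below. Localization at $r\asymp1/\varsigma$ and the Lieb–Thirring inequality give the second:
$$\operatorname{Tr}\mathbf 1_{r\le3/\varsigma}\Xi\lesssim\varsigma^{-3}h^{-3+1/4},\qquad\int_{r\ge1/\varsigma}\rho^{5/3}\lesssim\varsigma^4h^{-5}.\tag{6.2}$$

We now follow Bach [9] and Graf–Solovej [10]. The Fefferman–de la Llave formula states that $|x-y|^{-1}=\pi^{-1}\iint X(x)X(y)\,s^{-5}\,dz\,ds$, where $X$ is the indicator of $B(z,s)$. With $n=\operatorname{Tr}X\gamma$, Bach's correlation inequality reads
$$2\Big\langle\sum_{j<k}X_jX_k\Big\rangle_\Psi\ge n^2-\operatorname{Tr}(X\gamma X\gamma)-Cn\min\big(1,(\operatorname{Tr}X(\gamma-\gamma^2))^{1/2}\big).$$
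The left side is also at least $n^2-\min(n,n^{5/3})$.

Use the latter bound if $s\ge h/\varsigma$, or $s\le\varsigma h$, or $|z|\ge2/\varsigma$. By $\int\rho\lesssim h^{-3}$, $\int\rho^{5/3}\lesssim h^{-5}$ and (6.2) respectively, these balls cost $O(\varsigma h^{-4})$.

For the other balls use Bach's inequality, and replace $\operatorname{Tr}(X\gamma X\gamma)$ by $\operatorname{Tr}(XPXP)$. The error is at most
$$Cn(\operatorname{Tr}X\Xi)^{2/5}+C(n+\operatorname{Tr}XP)^{1/2}(\operatorname{Tr}X\Xi)^{1/2}.$$
By Hölder's inequality and (6.2), its integral is a moderate multiple of $h^{-4+1/10}$. The repulsion carries the factor $h^3$, so the total error is $O(\varsigma h^{-1})$. This proves (1.2) and completes the proof of Theorem 1.1. ∎

## Appendix A. The rotation angle

For the neutral atom, Fefferman and Seco [11] proved a stronger nondegeneracy with computer assistance. The following statement suffices here and is uniform over ions.

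**Lemma A.1.** *Let $V$ range over the nonmagnetic Thomas–Fermi potentials, including the chemical potential, with $Z=1$ and $c\le N\le1$. Then $\Theta$ is uniformly bounded. There is $k$ such that every set $\{\Lambda:|\Theta(\Lambda)-\theta|\le\epsilon\}$ is covered by $C$ intervals of length $C\epsilon^{1/k}$.*

*Proof.* Put $n=-rV'/V$ and $q=r^2\Delta V/V$. With a dot denoting $r\partial_r$,
$$\dot n=n^2-n-q,\qquad\dot q=q(2-n/2).$$
Near $r=0$, $n$ increases from $1$. It tends to $\infty$ at the edge of an ion, and to $4$ at infinity for the neutral atom.

We claim that $\dot n>0$ everywhere. At a zero of $\dot n$ we have $\ddot n=q(n-4)/2$. The equilibrium $(4,12)$ is never attained, so a first zero must have $n<4$. Then $n$ would decrease from there on, a contradiction.

Thus $r^2V$ has a single, nondegenerate maximum $y_*$. Moreover
$$k(y)=\sum_{r:\,r^2V=y}|2-n(r)|^{-1}$$
is increasing. Differentiating $\Theta=2\Lambda\int_{\Lambda^2}^{y_*}k(y)y^{-1}(y-\Lambda^2)^{-1/2}dy$ gives
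$$\Theta'(\Lambda)=2\int_{\Lambda^2}^{y_*}\frac{k(y)-k(\Lambda^2)}{(y-\Lambda^2)^{3/2}}\,dy-\frac{4k(\Lambda^2)}{(y_*-\Lambda^2)^{1/2}}.$$

Denote the right side at $\Lambda=0$ by $I$. For an ion, changing variables from $y$ to $V$ gives
$$I=2\int_0^\infty\Big(\frac1{-r^2V'}-1\Big)\frac{dV}{\sqrt V}>0.$$
For the neutral atom, linearization at $(4,12)$ gives $4-n\asymp r^{-a}$ with $a=(\sqrt{73}-7)/2<1$. So $k(y)-k(0)\gtrsim y^{a/2}$ and $I=\infty$.

By Fatou's lemma and compactness in $N$, we have $\Theta'\ge c$ on an interval $(0,\Lambda_0]$, uniformly in $N$. On $[\Lambda_0/2,\sqrt{y_*}]$ the functions $\Theta$ form a compact family of nonconstant analytic functions. Hence at each point some derivative of bounded positive order is bounded away from zero. The covering follows from van der Corput's sublevel estimate. ∎
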